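\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\def\FNA{\mathrm{FNA}}
\def\LF{L_{\mathrm{FNA}}}
\def\UF{U_{\mathrm{FNA}}}
\def\LM{L_{\mathrm{M}}}
\def\UM{U_{\mathrm{M}}}
\def\UR{U_{\mathrm{R}}}
\def\UC{U_{\mathrm{C}}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}

\begin{document}

\title{\bf Sharp Bounds on Individual Risk for Arbitrary Outcomes under a Correlation Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fraction negatively affected (FNA) is the probability that treatment worsens an individual's outcome. For binary outcomes, Wu, Ding, Geng and Liu found its sharp bounds when the Pearson correlation between the potential outcomes lies in a given interval, and they left the case of general outcomes open. We determine the sharp bounds for arbitrary real-valued outcomes with finite variances, with no model for the copula. Each bound has two explicit correlation thresholds. Between them, it equals the Makarov bound. Below them, it is the root of an explicit scalar equation. Above them, it is the value of a convex program in a single monotone function. For this last regime we also give an explicit bound, which is exact for binary and shifted uniform outcomes, asymptotically exact for small effects, and exponentially accurate for shifted normal outcomes. Finally, we prove that in this regime no finite formula built from arithmetic, exponentials, normal distribution functions, root finding and optimization over real variables gives the sharp bound, even for uniform outcomes.
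\end{abstract}

\noindent{\bf Keywords}: Causal Inference; Copula; Fraction Negatively Affected; Makarov Bounds; Partial Identification

\section{Introduction}

A treatment that helps on average can still hurt many of those who receive it. The fraction negatively affected (FNA) measures how many \citep{Kallus}. It depends on the joint distribution of the two potential outcomes, of which data reveal only the marginals. The sharp bounds based on the marginals go back to \citet{Makarov} and \citet{Ruschendorf}. See \citet{FanPark} for treatment effects, \citet{Lu} for ordinal outcomes, and \citet{ZhangRichardson} for distributions with atoms. These bounds are often wide.

\citet{Wu} narrowed them by asking an expert for an interval that contains the Pearson correlation coefficient (PCC) of the potential outcomes. Their main theorem gives the sharp bounds for binary outcomes, where the PCC determines the joint distribution. For other outcomes it does not. In their discussion they treat the bivariate normal model, and they pose the problem of finding the infimum and supremum of FNA over all copulas whose PCC lies in the interval.

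Several lines of work bear on this problem. \citet{Chaoge} and \citet{HeLi} use copula models, and \citet{Mandel} study qualitative positive dependence. \citet{Hashimoto} bound the probability of harm from marginal moments by Cantelli's inequality. \citet{Kaas} study the worst Value-at-Risk given a measure of association, \citet{Tankov} bounds the copula pointwise under similar information, and \citet{Ji} compute general causal bounds numerically by duality. Closest to our analysis are \citet{Rogers}, \citet{Arnold} and \citet{NutzWang}, who find the least dependent joint distribution under which nobody is harmed. \citet{Cote} bound tail probabilities of the treatment effect under the same no-harm restriction.

This article solves the problem of \citet{Wu}, and its contribution has three parts. First, we obtain the sharp bounds on FNA for all marginals with finite variances, whether discrete, continuous or mixed (Theorem~\ref{thm1}). We also identify exactly which intervals improve on the Makarov bounds. The sharp bounds are explicit unless the whole interval lies above an explicit threshold, in which case they are given by a convex program in one monotone function. Second, we derive an explicit bound for that case by rounding the outcomes to grids (Theorem~\ref{thm2}), and we show that it is exact or nearly exact in four settings (Theorem~\ref{thm3}). Third, we show that the convex program cannot be replaced by a finite formula, in a sense made precise in Corollary~\ref{cor2}.

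Section~\ref{sec2} states the problem and the known bounds. Section~\ref{sec3} gives the sharp bounds and illustrates them. Section~\ref{sec4} studies strongly correlated potential outcomes, and Section~\ref{sec5} discusses extensions. All proofs are in the Supplementary Material.

\section{Setup}\label{sec2}

\subsection{Notation}

Let $X$ denote covariates, $A\in\{0,1\}$ the treatment, and $Y^0,Y^1$ real-valued potential outcomes, with larger values preferred. We observe $(X,A,Y)$, where $Y=Y^A$.

\begin{assumption}[Strong Ignorability]\label{a1}
Given $X$, the pair $(Y^0,Y^1)$ is independent of $A$, and $0<\P(A=1\mid X)<1$.
\end{assumption}

Assumption~\ref{a1} identifies $F_a(y\mid x)=\P(Y^a\le y\mid X=x)$ for $a=0,1$. Every joint distribution with these marginals, called a coupling, is compatible with the data. The estimand and the sensitivity parameter are
\[
\FNA(x)=\P(Y^1<Y^0\mid X=x),\qquad \rho(x)=\mathrm{Corr}(Y^0,Y^1\mid X=x).
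\]
From now on we fix $x$, condition on $X=x$ throughout, and drop $x$ from the notation. Let $Q_a$ be the quantile function of $F_a$ and $\sigma_a\in(0,\infty)$ its standard deviation. Write $\tau=\E(Y^1-Y^0)$ and $z_+=\max\{z,0\}$.

Hoeffding's identity \citep[Lemma 2]{Lehmann} states that
\begin{equation}\label{hoeff}
\rho\,\sigma_0\sigma_1=\iint\big[\{1-F_0(s)\}F_1(t)-\P(Y^0>s,Y^1\le t)\big]\,ds\,dt .
\end{equation}
Hence $\rho\in[L_\rho,U_\rho]$, where $U_\rho$ is attained only by the comonotone coupling $(Q_0(W),Q_1(W))$ and $L_\rho$ only by the countermonotone coupling $(Q_0(W),Q_1(1-W))$. Here $W$ is uniform on $(0,1)$.

\begin{assumption}[Range of the PCC]\label{a2}
$\rho_l\le\rho\le\rho_u$ for given $\rho_l$ and $\rho_u$.
\end{assumption}

We may intersect this interval with $[L_\rho,U_\rho]$. If only $L_\rho$ or only $U_\rho$ remains, the coupling is known and FNA is identified. We therefore take
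\[
L_\rho\le\rho_l\le\rho_u\le U_\rho,\qquad \rho_l<U_\rho,\qquad \rho_u>L_\rho .
\]

\subsection{Existing Bounds on FNA}

The following result is classical; see \citet{ZhangRichardson} for this form.

\begin{lemma}[Makarov Bounds]\label{lem1}
Under Assumption~\ref{a1}, the infimum and supremum of $\FNA$ are
\[
\LM=\sup_y\{F_1(y)-F_0(y)\},\qquad \UM=1-\sup_y\{F_0(y)-F_1(y-)\}.
\]
\end{lemma}

For binary outcomes with means $\mu_0,\mu_1$, Theorem 1 of \citet{Wu} shows that adding Assumption~\ref{a2} gives the sharp bounds
\begin{equation}\label{binary}
\mu_0(1-\mu_1)-\rho_u\sigma_0\sigma_1\;\le\;\FNA\;\le\;\mu_0(1-\mu_1)-\rho_l\sigma_0\sigma_1 .
\end{equation}

\subsection{Removing Ties}

To treat all outcomes at once, we stretch each atom into an interval. Put
\[
w(y)=\P(Y^0=y)+\P(Y^1=y),\qquad J(y)=y+\sum_{z<y}w(z),\qquad I_y=[J(y),J(y)+w(y)].
\]
The intervals $I_y$ partition the real line. Define $\xi(t)=y$ for $t\in I_y$. With $W$ independent of $Y^a$, let $G_a$ be the distribution function of
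\begin{equation}\label{stretch}
J(Y^a)+w(Y^a)(a+W)/2 .
\end{equation}
For continuous outcomes nothing changes: $G_a=F_a$ and $\xi(t)=t$.

\begin{lemma}\label{lem2}
The functions $G_0$ and $G_1$ are continuous. The couplings of $F_0,F_1$ are exactly the laws of $(\xi(Z^0),\xi(Z^1))$ with $Z^a\sim G_a$, and each of them has $\FNA=\P(Z^1<Z^0)$. Moreover, $\LM=\sup(G_1-G_0)$ and $\UM=1-\sup(G_0-G_1)$.
\end{lemma}

\section{Sensitivity Analysis for Arbitrary Outcomes}\label{sec3}

Both bounds come from one problem. Let $(F,G)=(G_0,G_1)$ for the lower bound and $(F,G)=(G_1,G_0)$ for the upper bound. We want to make $\P(Z'<Z)$ small over couplings of $Z\sim F$ and $Z'\sim G$.

A coupling is determined by its tail function $N(s,t)=\P(Z>s,Z'\le t)$. By \eqref{hoeff}, the PCC of the corresponding potential outcomes is
\begin{equation}\label{R}
\cR(N)=\frac{1}{\sigma_0\sigma_1}\iint\big[\{1-F(s)\}G(t)-N(s,t)\big]\,d\xi(s)\,d\xi(t).
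\end{equation}
Let $D=G-F$ and $p_0=\sup D$. For $p\in[0,1]$, let $\Pi_p$ be the set of couplings with $\P(Z'<Z)\le p$. It is empty when $p<p_0$, because $\P(Z'<Z)\ge N(z,z)\ge D(z)$.

\subsection{The Range of the PCC at a Given Level of Risk}

The set $\Pi_p$ has a least dependent member. Define $\kappa(s,t)=0$ for $t\le s$, and
\[
\kappa(s,t)=\inf_{s\le z\le t}\{F(z)-F(s)+G(t)-G(z)\}\qquad\text{for } s<t .
\]

\begin{proposition}[Weakest Dependence]\label{prop1}
Let $p\in[p_0,1]$ and
\[
\overline N_p(s,t)=\min\{1-F(s),\;G(t),\;p+\kappa(s,t)\}.
\]
Every coupling in $\Pi_p$ has $N\le\overline N_p$, and one of them has $N=\overline N_p$.
\end{proposition}

The case $p=0$ is the result of \citet{Arnold} and \citet{NutzWang}, which we use in the proof. For $p>0$ we first match the top $p$-fraction of $F$ with the bottom $p$-fraction of $G$, as in the couplings that attain the Makarov bounds, but in reverse order.

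The strongest dependence is harder to describe, because it matters which units have $Z\le Z'$. We record these units by a sub-distribution function. Let $\cS_p$ be the set of functions $S$ such that
\[
S\text{ and }F-S\text{ are nondecreasing},\qquad S(-\infty)=0,\qquad S(\infty)=1-p,\qquad S\ge G-p .
\]
Define
\begin{align*}
\underline N_S(s,t)&=\sup_{z\le t}\big[G(z)-F(s)+\{S(s)-S(z)\}_+\big]_+,\\
N^*(s,t)&=\max\Big\{0,\;G(t)-F(s),\;\sup_{z\le t}D(z)+\sup_{z\ge s}D(z)-p_0\Big\}.
\end{align*}
The first expression has the form of the classical reflection formula for the idle time of a queue.

\begin{proposition}[Strongest Dependence]\label{prop2}
(a) For each $S\in\cS_p$, the function $\underline N_S$ is the tail function of a coupling in $\Pi_p$. Every coupling in $\Pi_p$ has $N\ge\underline N_S$ for some $S\in\cS_p$.

(b) Every coupling in $\Pi_{p_0}$ has $N\ge N^*$, and one of them has $N=N^*$.
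\end{proposition}

\subsection{Sharp Bounds on FNA}

For the pair $(F,G)$, define a curve and two thresholds by
\[
r(p)=\cR(\overline N_p),\qquad \rho_*=r(p_0),\qquad \rho^*=\cR(N^*).
\]
They are explicit integrals of the marginals, and $\rho_*\le\rho^*$. Define $\lambda(F,G)$ in three cases.
\begin{itemize}
\item[(i)] If $\rho_u<\rho_*$, then $\lambda(F,G)$ is the unique $p\in(p_0,1)$ with $r(p)=\rho_u$.
\item[(ii)] If $[\rho_l,\rho_u]$ meets $[\rho_*,\rho^*]$, then $\lambda(F,G)=p_0$.
\item[(iii)] If $\rho_l>\rho^*$, then $\lambda(F,G)=\min\{p:\ \cR(\underline N_S)\ge\rho_l\text{ for some }S\in\cS_p\}$.
\end{itemize}

\begin{theorem}[Sharp Bounds for Arbitrary Outcomes]\label{thm1}
Suppose that Assumptions~\ref{a1} and~\ref{a2} hold, and let
\[
\LF=\lambda(G_0,G_1),\qquad \UF=1-\lambda(G_1,G_0).
\]

(a) The set of possible values of $\FNA$ is $[\LF,\UF]$ or $[\LF,\UF)$. In particular, both bounds are sharp.

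(b) Each bound is strictly tighter than its counterpart in Lemma~\ref{lem1} if and only if $[\rho_l,\rho_u]$ is disjoint from the interval $[\rho_*,\rho^*]$ of the corresponding pair.
\end{theorem}

The problem in case (iii) is convex, since the constraints defining $\cS_p$ are linear in $(p,S)$ and $\cR(\underline N_S)$ is concave in $S$. Its unknown is a monotone function of one variable, and a solution $S$ gives the extremal joint distribution through $\underline N_S$.

The best case is of most interest when the treatment looks beneficial. If it is beneficial at every quantile, the lower bound is explicit for every interval.

\begin{corollary}\label{cor1}
Suppose that $F_1\le F_0$. Compute $\kappa$ from $(F,G)=(F_0,F_1)$, with no need to remove ties. Then
\[
r(p)=\frac1{\sigma_0\sigma_1}\iint\big[\{1-F_0(s)\}F_1(t)-\min\{1-F_0(s),F_1(t),p+\kappa(s,t)\}\big]\,ds\,dt .
\]
If $\rho_u\ge r(0)$, then $\LF=0$. Otherwise $\LF$ is the unique root of $r(p)=\rho_u$, and it is positive.
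\end{corollary}

The threshold $r(0)$ follows from \citet{NutzWang}. Corollary~\ref{cor1} adds the exact fraction that must be harmed below it.

\subsection{Comparison and Illustration}

\begin{example}[\textbf{Binary Outcomes}]
Let $\mu_1\ge\mu_0$. In Corollary~\ref{cor1} only $s,t\in[0,1)$ contribute, and there $\kappa=0$. Thus
\[
r(p)\sigma_0\sigma_1=\mu_0(1-\mu_1)-\min\{\mu_0,1-\mu_1,p\},
\]
and solving $r(p)=\rho_u$ gives the lower bound in \eqref{binary}. Also $r(0)=U_\rho$, which is Corollary 1 of \citet{Wu}. The upper bound in \eqref{binary} is recovered in Theorem~\ref{thm3}(a).
\end{example}

\begin{example}[\textbf{Normal Marginals}]\label{ex2}
Let both marginals be normal with variance $\sigma^2$, with an arbitrary copula, and let $\eta=\tau/(2\sigma)\ge0$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then $\LF>0$ exactly when
\[
\rho_u<4(1+\eta^2)\Phi(-\eta)-4\eta\phi(\eta)-1 ,
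\]
and in that case
\[
\LF=\Phi(-\eta-b),\qquad\text{where } b>0 \text{ solves } 4\int_0^b y^2\phi(y+\eta)\,dy=1+\rho_u .
\]
For $\tau=\sigma/2$ the threshold is about $0.319$, although $U_\rho=1$. So the identity $r(0)=U_\rho$ does not extend beyond binary outcomes. For $\tau=0$, symmetry gives $\UF=1-\LF$. If also $\rho_l=\rho_u=0$, the sharp bounds are about $0.062$ and $0.938$, whereas the Makarov bounds are $0$ and $1$.
\end{example}

\section{Strongly Correlated Potential Outcomes}\label{sec4}

We now examine case (iii) for the upper bound. Its value does not involve $\rho_u$, so we set $\rho_u=U_\rho$ in this section. Let
\[
v=2\sigma_0\sigma_1(U_\rho-\rho_l)>0 .
\]
Assumption~\ref{a2} then says that $\V(Y^1-Y^0)$ exceeds its comonotone value by at most $v$.

\subsection{An Explicit Bound by Rounding}

Let $\gamma\ge0$ be such that, under every coupling, $Y^1<Y^0$ implies $Y^1\le Y^0-\gamma$ almost surely. The value $\gamma=0$ is always allowed, and $\gamma=1$ is allowed for integer outcomes. For $c>0$ and $0\le z<c$, put
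\[
h(c,z)=\sum_{j\in\mathbb Z}\big[F_0(z+jc)-\max\{F_0(z+jc-c),\,F_1(z+jc-\gamma)\}\big]_+ .
\]
Under the comonotone coupling, this is the probability that $Y^1+\gamma$ exceeds $Y^0$ after both are rounded up to the grid $z+c\mathbb Z$. Define
\[
\Psi(p)=2\int_0^\infty\!\!\int_0^c\{h(c,z)-1+p\}_+\,dz\,dc,\qquad \UR=\sup\{p\in[0,1]:\Psi(p)\le v\}.
\]

\begin{theorem}[Rounding Bound]\label{thm2}
Let $d=Q_1+\gamma-Q_0$. Under Assumptions~\ref{a1} and~\ref{a2},
\[
\UF\;\le\;\UR\;\le\;\UC:=\inf_{\ell>0}\Big\{\frac{v}{\ell^2}+\int_0^1\Big(1-\frac{d(u)_+}{\ell}\Big)_+^2\,du\Big\}.
\]
\end{theorem}

When $\gamma=0$ and $d\equiv\tau>0$, the quantity $\UC$ is Cantelli's bound $v/(v+\tau^2)$. When $\gamma=0$ the proof bounds $\P(Y^1\le Y^0)$, so exchanging the two arms also gives a lower bound on FNA.

\subsection{Accuracy of the Bound}

\begin{theorem}\label{thm3}
Suppose that Assumptions~\ref{a1} and~\ref{a2} hold with $\rho_u=U_\rho$. Take $\gamma=1$ in (a) and $\gamma=0$ in (b)--(d).

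(a) For binary outcomes, $\UF=\UR$.

(b) Let $Y^0$ be uniform on $[0,1]$ and $Y^1$ uniform on $[\tau,1+\tau]$, with $0<\tau<1$. Then $\UF=\min\{\UR,\UM\}$. Explicitly, for $q\in[\tau,1)$ put $k=\lfloor q/\tau\rfloor$, $\theta=q/\tau-k$ and
\[
\rho_q=1-\frac{6\tau^2(1-q)}{q}\Big\{1+\frac{\theta(1-\theta)(1-q)}{k(k+1)}\Big\}.
\]
The map $q\mapsto\rho_q$ is an increasing bijection onto $[1-6\tau(1-\tau),1)$. We have $\UF=1-q$ if $\rho_l=\rho_q$, and $\UF=1-\tau$ if $\rho_l\le1-6\tau(1-\tau)$.

(c) Let $F_0$ have a continuous unimodal density $f$, and let $F_1(y)=F_0(y-\tau)$ with $\tau>0$. Put $\ell=\tau+v/\tau$ and $\omega=\ell\min_y\sum_{j\in\mathbb Z}f(y+j\ell)$. Then
\[
\frac{\omega v}{v+\tau^2}\le\UF\le\UR\le\frac{v}{v+\tau^2}.
\]
If $f$ is normal with variance $\sigma^2$, then $1-\omega\le2\sum_{j\ge1}\exp(-2\pi^2j^2\sigma^2/\ell^2)$.

(d) Let $Q_0$ have a positive continuous derivative on $(0,1)$. Let $g$ be continuous and square integrable on $(0,1)$, with $Q_0+g$ nondecreasing. Suppose that $Q_1=Q_0+\epsilon g$ and $v=\epsilon^2v_0$ for a fixed $v_0>0$. Then $\UC$ does not depend on $\epsilon$, and $\UF$ and $\UR$ tend to $\UC$ as $\epsilon\downarrow0$.
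\end{theorem}

For instance, take normal marginals with $\tau=\sigma/2$ and $\rho_l=0.8$. Part (c) gives $\UF=0.6154$ to four decimals. The Makarov bound is $0.803$, and the bivariate normal model with $\rho=0.8$ gives $0.215$. The restriction on the PCC is thus informative, but the normal copula greatly understates the worst case.

One would like a single finite formula for all intervals, as in \eqref{binary}. The integer $k$ in part (b) prevents this. Call a function \emph{finitely expressible} if its graph is defined by a first-order formula over the reals that uses real constants, $+$, $\times$, $<$, $\exp$ and $\Phi$. This class is closed under composition, finite case distinctions, root finding, differentiation, and suprema and infima over finitely many real variables. It contains \eqref{binary}, Cantelli's bound and the bounds in Example~\ref{ex2}.

\begin{corollary}[No Finite Formula]\label{cor2}
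For the uniform marginals in Theorem~\ref{thm3}(b), the function $(\tau,\rho_l)\mapsto\UF$ is not finitely expressible.
\end{corollary}

\section{Discussion}\label{sec5}

Replacing $Y^1$ by $Y^1-\delta$ leaves the PCC unchanged. Theorem~\ref{thm1} therefore gives sharp bounds on $\P(Y^1-Y^0<\delta)$ for every $\delta$. This matters for continuous outcomes, because the worst cases in Theorem~\ref{thm3} harm many units by very small amounts. A negative $\delta$ counts only harm beyond a chosen margin.

Two questions remain. Corollary~\ref{cor2} does not exclude formulas with infinite series, integrals or integer parts, and we do not have such a formula for all marginals in case (iii). In particular, we do not claim that the rounding bound is always sharp. We have also considered only identification. Extending the estimation theory of \citet{Wu} to the averages of the present bounds over $X$ is open.

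\newpage
\begin{center}\bf\Large Supplementary Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Auxiliary Results}

We use two published results. The first is Theorem 6 of \citet{Arnold}, or Corollary 2.4 of \citet{NutzWang}, rescaled to an arbitrary total mass.

\begin{lemma}\label{lemS1}
Let $\tilde F\ge\tilde G$ be the distribution functions of two finite measures of equal mass. There is a measure on $\{(z,z'):z\le z'\}$ with these marginals whose mass on $(s,\infty)\times(-\infty,t]$ is
\[
\inf_{s\le z\le t}\{\tilde F(z)-\tilde F(s)+\tilde G(t)-\tilde G(z)\}\qquad\text{for all } s<t .
\]
\end{lemma}

The second follows from the theorem of \citet{Wilkie} that the real field with all total Pfaffian functions is o-minimal, since $\exp$ and $\Phi$ are Pfaffian.

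\begin{lemma}\label{lemS2}
A subset of the real line defined by a first-order formula in real constants, $+$, $\times$, $<$, $\exp$ and $\Phi$ is a finite union of points and intervals.
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem2}}

\begin{proof}
The function $J$ is strictly increasing and left-continuous, with $J(y+)=J(y)+w(y)$ and $|J(y)-y|\le2$. So the $I_y$ partition the line in increasing order, and $\xi$ is continuous and nondecreasing. The law $G_0$ spreads the mass $\P(Y^0=y)$ uniformly over the lower half of $I_y$, and $G_1$ spreads $\P(Y^1=y)$ over the upper half. Hence $G_a$ has no atoms and $\xi(Z^a)\sim F_a$. Every coupling of $F_0,F_1$ arises in this way, by applying \eqref{stretch} to both coordinates.

Take any coupling of $G_0,G_1$. If $\xi(Z^0)\ne\xi(Z^1)$, these values are ordered in the same way as $Z^0$ and $Z^1$. If both equal $y$, then $Z^0\le Z^1$ almost surely, because either $I_y$ is a point or $Z^0$ and $Z^1$ lie in its lower and upper halves. Thus $\FNA=\P(Z^1<Z^0)$.

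On $I_y$, the function $G_0-G_1$ rises from $F_0(y-)-F_1(y-)$ to $F_0(y)-F_1(y-)$ and then falls to $F_0(y)-F_1(y)$. This gives the expressions for $\LM$ and $\UM$.

We also record why \eqref{R} follows from \eqref{hoeff}. We have $\{\xi(Z)\le y\}=\{Z\le\max I_y\}$, and $d\xi$ is the image of Lebesgue measure under $y\mapsto\max I_y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop1}}

\begin{proof}
Take a coupling in $\Pi_p$. Clearly $N(s,t)\le\min\{1-F(s),G(t)\}$. If $t\le s$, then $N(s,t)\le\P(Z'<Z)\le p$. If $s\le z\le t$, then
\[
\{Z>s,Z'\le t\}\subset\{s<Z\le z\}\cup\{z<Z'\le t\}\cup\{Z'\le z<Z\},
\]
and the last event has probability at most $p$. Hence $N\le\overline N_p$.

For attainment, first place mass $p$ on the pairs $(F^{-1}(1-u),G^{-1}(u))$, $0<u<p$, according to Lebesgue measure in $u$. This contributes $\min\{1-F(s),G(t),p\}$ to $N(s,t)$. The remaining marginals are $\tilde F=\min\{F,1-p\}$ and $\tilde G=(G-p)_+$. Since $p\ge p_0$, we have $\tilde F\ge\tilde G$, and we couple them by Lemma~\ref{lemS1}. The resulting coupling lies in $\Pi_p$, so it remains to show $N\ge\overline N_p$.

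The first contribution suffices if $t\le s$ or $\min\{1-F(s),G(t)\}\le p$. Otherwise $\tilde F(s)=F(s)$ and $\tilde G(t)=G(t)-p$, and for some $z\in[s,t]$,
\[
N(s,t)=p+\{\tilde F(z)-F(s)\}+\{G(t)-p-\tilde G(z)\},
\]
where both terms in braces are nonnegative. If $F(z)\ge1-p$, this is at least $1-F(s)$. If $G(z)\le p$, it is at least $G(t)$. In the remaining case it equals $p+F(z)-F(s)+G(t)-G(z)\ge p+\kappa(s,t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop2}}

\begin{proof}[Proof of part (a)]
\textbf{First}, take a coupling in $\Pi_p$. Using independent randomization, choose an event $E\subset\{Z\le Z'\}$ of probability $1-p$, and put $S(z)=\P(E,Z\le z)$. Then $G(z)\le p+\P(E,Z'\le z)\le p+S(z)$, so $S\in\cS_p$. For $z\le t$,
\[
N(s,t)\ge N(s,z)=G(z)-F(s)+\P(Z\le s,Z'>z)\ge G(z)-F(s)+\P(E,\,z<Z\le s).
\]
Hence $N\ge\underline N_S$.

\textbf{Second}, take $S\in\cS_p$ and write $N=\underline N_S$. We show that $N$ is a tail function. Put $B=F-S$ and
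\[
\psi_s(z)=G(z)-F(s)+\{S(s)-S(z)\}_+,\qquad\text{so that}\qquad N(s,t)=\sup_{z\le t}\psi_s(z)_+ .
\]
The functions $F$, $G$ and $S$ are uniformly continuous, so $N$ is continuous. Since $0\le S\le F$, we have $\psi_s(z)\le G(z)$. We also have $\psi_s(z)\le1-F(s)$. This is clear for $z>s$, and for $z\le s$ it follows from $G(z)-S(z)\le p$ and $S(s)\le1-p$. Therefore
\begin{equation}\label{frechet}
\{G(t)-F(s)\}_+\le N(s,t)\le\min\{1-F(s),G(t)\}.
\end{equation}

Fix $s<s'$ and let $e(z)=\psi_s(z)-\psi_{s'}(z)$. This equals $B(s')-B(s)$ plus the $S$-mass of $(s,s']\cap(-\infty,z]$. So $e$ is nonnegative and nondecreasing, and
\begin{equation}\label{incr}
N(s,t)\le N(s',t)+e(t)\qquad\text{for all } t .
\end{equation}
We claim that for $t<t'$,
\begin{equation}\label{rect}
N(s,t')-N(s,t)\ge N(s',t')-N(s',t).
\end{equation}
Both sides are nonnegative, so suppose that the right side is positive. Then $N(s',t')=\sup_{t<z\le t'}\psi_{s'}(z)$, which gives $N(s,t')\ge N(s',t')+e(t)$. Together with \eqref{incr}, this proves \eqref{rect}. By \eqref{frechet} and \eqref{rect}, the function $G(t)-N(s,t)$ is a joint distribution function with marginals $F$ and $G$.

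\textbf{Third}, we show that this coupling lies in $\Pi_p$. Taking $t=s$ in \eqref{incr} gives
\[
\P(Z'\le s<Z\le s')=N(s,s)-N(s',s)\le B(s')-B(s).
\]
Sum over consecutive points $s<s'$ of $2^{-n}\mathbb Z$. The probability that $[Z',Z)$ meets $2^{-n}\mathbb Z$ is thus at most $B(\infty)=p$. Letting $n\to\infty$ gives $\P(Z'<Z)\le p$.
\end{proof}

\begin{proof}[Proof of part (b)]
Take a coupling in $\Pi_{p_0}$, and let $z\le t$ and $z'\ge s$. Suppose first that $z\le z'$. The events $\{Z'\le z<Z\}$ and $\{Z'\le z'<Z\}$ lie in $\{Z'<Z\}$ and have probabilities at least $D(z)$ and $D(z')$. Their intersection lies in $\{Z>s,Z'\le t\}$, so
\[
N(s,t)\ge D(z)+D(z')-p_0 .
\]
If $z>z'$, then $s\le z\le t$, and the same inequality follows from $D(z)\le G(t)-F(s)\le N(s,t)$ and $D(z')\le p_0$. Hence $N\ge N^*$.

For attainment, put $M(z)=\sup_{z'\ge z}D(z')$ and $S=F+M-p_0$. The function $M$ decreases from $p_0$ to $0$, and $M\ge D$. Also
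\[
F(z)+M(z)=\sup_{z'\in\mathbb R}\big[G(z')-\{F(z')-F(z)\}_+\big]
\]
is nondecreasing in $z$. So $S\in\cS_{p_0}$. By part (a), it suffices to prove $\psi_s(z)\le N^*(s,t)$ for $z\le t$.

If $z>s$, then $\psi_s(z)\le G(t)-F(s)$. If $z\le s$, then $\psi_s(z)=D(z)-M(z)+M(s)$, and it suffices to show
\[
D(z)-M(z)\le\sup_{z'\le t}D(z')-p_0 .
\]
This is immediate if $M(z)=p_0$. If $M(z)<p_0$, the right side is zero and the left side is nonpositive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
Call a coupling feasible if its PCC lies in $[\rho_l,\rho_u]$. The couplings of $F,G$ form a convex and weakly compact set. On this set the PCC is affine, and it is continuous by uniform integrability. The probability of the open set $\{Z'<Z\}$ is affine and lower semicontinuous. So it attains a minimum $\lambda\ge p_0$ over the feasible couplings.

\textbf{First}, we show that $\lambda=\lambda(F,G)$. By Propositions~\ref{prop1} and~\ref{prop2}(b) and convexity, the PCCs of the couplings in $\Pi_{p_0}$ fill the interval $[\rho_*,\rho^*]$. Thus $\lambda=p_0$ if and only if case (ii) holds.

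In case (i), Proposition~\ref{prop1} shows that $r(p)$ is the smallest PCC in $\Pi_p$. The function $r$ is nonincreasing and convex, because $\overline N_p$ is nondecreasing and concave in $p$. It is continuous by dominated convergence, since the two sides of \eqref{frechet} differ by a function with integral $(U_\rho-L_\rho)\sigma_0\sigma_1$. As $r(1)=L_\rho<\rho_u<r(p_0)$, the equation $r(p)=\rho_u$ has a unique root $p$. The coupling with tail function $\overline N_p$ is feasible, so $\lambda\le p$. Conversely $r(\lambda)\le\rho_u$, so $\lambda\ge p$.

In case (iii), apply Proposition~\ref{prop2}(a) to a minimizer. It gives $S\in\cS_\lambda$ with $\cR(\underline N_S)\ge\rho_l$. Conversely, let $S\in\cS_p$ satisfy $\cR(\underline N_S)\ge\rho_l$. The couplings with tail functions $\underline N_S$ and $N^*$ both lie in $\Pi_p$, and some mixture of them has PCC exactly $\rho_l$. Hence $\lambda\le p$.

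\textbf{Second}, Lemma~\ref{lem2} now shows that the minimum of FNA is $\LF$, and that
\begin{equation}\label{closed}
\UF=\max\{\P(Z^1\le Z^0):\text{ the coupling is feasible}\}.
\end{equation}
In particular $\FNA\le\UF$.

\textbf{Third}, we show that FNA can approach $\UF$. Take a maximizer in \eqref{closed}. The variable $V=G_1(Z^1)$ is uniform, and $Z^1=G_1^{-1}(V)$ almost surely. Let $V_\epsilon=V-\epsilon$ modulo $1$ and $Z^1_\epsilon=G_1^{-1}(V_\epsilon)$. Then $Z^1_\epsilon\sim G_1$, and $Z^1_\epsilon<Z^1$ when $V>\epsilon$. So
\[
\P(Z^1_\epsilon<Z^0)\ge\UF-\epsilon .
\]
Rotations are continuous in $L^2(0,1)$, so $\xi(Z^1_\epsilon)\to\xi(Z^1)$ in $L^2$. The new PCC $\rho_\epsilon$ therefore tends to a point of $[\rho_l,\rho_u]$. If $\rho_\epsilon<\rho_l$, mix in the comonotone coupling with weight $(\rho_l-\rho_\epsilon)/(U_\rho-\rho_\epsilon)$. If $\rho_\epsilon>\rho_u$, mix in the countermonotone coupling with weight $(\rho_\epsilon-\rho_u)/(\rho_\epsilon-L_\rho)$. These weights tend to zero because $\rho_l<U_\rho$ and $\rho_u>L_\rho$. We obtain feasible couplings whose FNA tends to $\UF$.

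By convexity the possible values of FNA form an interval, which proves (a). Part (b) follows from Lemma~\ref{lem2} and the fact that $\lambda=p_0$ exactly in case (ii).
\end{proof}

\subsection{Proofs of Corollary~\ref{cor1} and Example~\ref{ex2}}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For the pair $(G_0,G_1)$ we have $p_0=\LM=0$. So $N^*(s,t)=\{G(t)-F(s)\}_+$ is the comonotone tail function, $\rho^*=U_\rho$, and case (iii) does not occur.

For $y<y'$, put $s=\max I_y$ and $t=\max I_{y'}$. Then $G_0(s)=F_0(y)$ and $G_1(t)=F_1(y')$. By the shape of $G_0-G_1$ described in the proof of Lemma~\ref{lem2}, its infimum over $[s,t]$ equals the infimum of $F_0-F_1$ over $[y,y']$. So $\kappa$ is the same on both scales, and changing variables in \eqref{R} gives the formula.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex2}]
After a common affine transformation, the marginals have variance one and means $-\eta$ and $\eta$. Let $b\ge0$ and $p=\Phi(-\eta-b)$. In the proof of Proposition~\ref{prop1}, the first part of the coupling sends $y>b$ to $-y$. The remaining densities are $\phi(y+\eta)$ on $y\le b$ and $\phi(y-\eta)$ on $y\ge-b$. The function $\tilde F-\tilde G$ is even and is nondecreasing on $(-\infty,0]$.

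Couple the remaining parts by leaving their common density, $\phi(|y|+\eta)$ on $|y|\le b$, in place and sending the rest from $y$ to $-y$. For $s<t$, the mass of $\{Y^0\le s,Y^1>t\}$ under this part is
\[
(\tilde F-\tilde G)(\min\{s,-t\})=\min_{[s,t]}(\tilde F-\tilde G).
\]
Adding $\tilde G(t)-\tilde F(s)$ shows that this is the measure of Lemma~\ref{lemS1}. Hence
\[
2+2r(p)=\E(Y^0+Y^1)^2=8\int_0^by^2\phi(y+\eta)\,dy .
\]
As $b\to\infty$, the integral tends to $(1+\eta^2)\Phi(-\eta)-\eta\phi(\eta)$. Now apply Corollary~\ref{cor1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}
For any coupling, let $T(s,t)=\P(Y^0\le s,\,Y^1+\gamma>t)$. Its comonotone value is $T^*(s,t)=\{F_0(s)-F_1(t-\gamma)\}_+$. We have $T\ge T^*$, and Hoeffding's identity gives
\begin{equation}\label{gap}
\iint(T-T^*)\,ds\,dt=\sigma_0\sigma_1(U_\rho-\rho).
\end{equation}

Fix $(c,z)$ and put $z_j=z+jc$. Let $n$ be the number of grid points in $[Y^0,Y^1+\gamma)$. It has finite mean, and
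\[
\P(n\ge1)=\E n-\E(n-1)_+=\sum_jT(z_j,z_j)-\sum_jT(z_{j-1},z_j).
\]
For the comonotone coupling this equals $h(c,z)$. Define
\[
m(c,z)=\sum_j(T-T^*)(z_{j-1},z_j)\ge0 .
\]
Then
\begin{equation}\label{grid}
\P(n\ge1)=h(c,z)-m(c,z)+\sum_j(T-T^*)(z_j,z_j)\ge h(c,z)-m(c,z).
\end{equation}
A harmed unit has $n=0$. So $m\ge(h-1+\FNA)_+$. The pairs $(z_{j-1},z_j)$ cover $\{s<t\}$ exactly once as $(c,z,j)$ varies, with unit Jacobian. By \eqref{gap},
\begin{equation}\label{psi}
\Psi(\FNA)\le2\int_0^\infty\!\!\int_0^c m\,dz\,dc=2\iint_{s<t}(T-T^*)\,ds\,dt\le2\sigma_0\sigma_1(U_\rho-\rho).
\end{equation}
For a feasible coupling the right side is at most $v$. Hence $\UF\le\UR$.

An interval of length $d_+$ meets the grid for a set of $z\in[0,c)$ of measure $\min\{d_+,c\}$. So $\int_0^ch\,dz=\int_0^1\min\{d(u)_+,c\}\,du$. Dropping the positive part in $\Psi$ and keeping only $c\le\ell$ gives
\[
\Psi(p)\ge2\int_0^\ell\Big\{pc-\int_0^1(c-d_+)_+\,du\Big\}dc=p\ell^2-\int_0^1(\ell-d_+)_+^2\,du .
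\]
Thus $\Psi(p)\le v$ implies $p\le\UC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Write $\Delta=Y^1-Y^0$. In parts (b)--(d) the marginals are continuous, so \eqref{closed} gives $\UF\ge\P(\Delta\le0)$ for every coupling with $\rho\ge\rho_l$.

\begin{proof}[Proof of part (a)]
The interval $[Y^0,Y^1+1)$ is empty for a harmed unit, and otherwise it contains $[0,1)$ or $[1,2)$. So $h=1-(\mu_0-\mu_1)_+$ whenever the grid has consecutive points $s\in[0,1)$ and $t\in[1,2)$. These grids form a set of $(c,z)$ of measure one. Hence $\Psi(p)\ge2\{p-(\mu_0-\mu_1)_+\}$, and
\[
\UR\le(\mu_0-\mu_1)_++\sigma_0\sigma_1(U_\rho-\rho_l)=\mu_0(1-\mu_1)-\rho_l\sigma_0\sigma_1 .
\]
The right side is $\UF$ by \eqref{binary}, and $\UF\le\UR$ by Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of part (b)]
We construct a coupling with $\P(\Delta>0)=q$ that makes the grid inequalities tight. It translates alternating bands by two step lengths. Couplings with a related banded structure appear in \citet{Ansari} for Spearman's footrule. Put
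\[
\alpha=\frac{1+(1-\theta)\tau}{k+1},\qquad \beta=\frac{1-\theta\tau}{k}.
\]
Then
\begin{equation}\label{ab}
\beta-\alpha=\frac{1-q}{k(k+1)}>0,\qquad (k+1)\alpha-k\beta=\tau .
\end{equation}
Let $A_j=[0,\theta\tau)+j\alpha$ and $B_j=[\theta\tau,\tau)+j\beta$. The gap from $A_j$ to $B_j$ is $j(\beta-\alpha)$, and the gap from $B_j$ to $A_{j+1}$ is $(k-j)(\beta-\alpha)$. So $A_0,B_0,A_1,\dots,B_k,A_{k+1}$ are disjoint and in increasing order. Also $A_0\cup B_0=[0,\tau)$ and $B_k\cup A_{k+1}=[1,1+\tau)$.

Set $\Delta=\alpha$ if $Y^0\in A_0\cup\dots\cup A_k$, set $\Delta=\beta$ if $Y^0\in B_0\cup\dots\cup B_{k-1}$, and set $\Delta=0$ otherwise. Then $Y^1=Y^0+\Delta$ is uniform on $[\tau,1+\tau]$. The two steps have probabilities $(k+1)\theta\tau$ and $k(1-\theta)\tau$, which add up to $q$. Since $\E\Delta=\tau$,
\[
\V(\Delta)=\frac{\tau^2}{q}-\tau^2+\frac{k(k+1)\theta(1-\theta)\tau^2}{q}(\beta-\alpha)^2=\frac{1-\rho_q}{6}.
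\]
As $\sigma_0^2=\sigma_1^2=1/12$, the PCC is $\rho_q$.

We claim that for each grid, either $n\le1$ for all units or $n\ge1$ for all units with $\Delta>0$. This is clear if $c\ge\beta$ or $c\le\alpha$. Let $\alpha<c<\beta$. A moving unit with $n=0$ has step $\alpha$, and then $z\in[Y^0-(c-\alpha),Y^0)$ modulo $c$. Since $A_j\equiv A_0-j(c-\alpha)$ modulo $c$, this requires
\[
z\in[-(k+1)(c-\alpha),\,\theta\tau)\pmod c .
\]
A unit with $n\ge2$ has step $\beta$, and then $z\in[Y^0,Y^0+\beta-c)$ modulo $c$. Since $B_j\equiv B_0+j(\beta-c)$ modulo $c$, this requires
\[
z\in[\theta\tau,\,\tau+k(\beta-c))\pmod c .
\]
By \eqref{ab}, these two adjacent intervals have total length $c$. They are therefore disjoint modulo $c$, which proves the claim.

Because $\Delta\ge0$, we have $T(s,t)=T^*(s,t)$ for $t\le s$. So \eqref{grid} reads $m=h-\P(n\ge1)$. In the first alternative of the claim, $m\le\E(n-1)_+=0$, and so $h=\P(n\ge1)\le q$. In the second, $m=h-q$. Either way $m=(h-q)_+$. Integrating as in \eqref{psi} gives
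\[
\Psi(1-q)=(1-\rho_q)/6>0\qquad\text{for all } q\in[\tau,1).
\]

The function $\Psi$ is convex with $\Psi(0)=0$. Hence $\Psi(p)>\Psi(1-q)$ whenever $p>1-q$. It follows that $\rho_q$ is strictly increasing, and that $\UR=1-q$ when $\rho_l=\rho_q$. Our coupling gives $\UF\ge1-q$, so $\UF=\UR$. The map $q\mapsto\rho_q$ is continuous because $\theta(1-\theta)$ vanishes where $k$ jumps, and its endpoint values give the stated range. Finally, if $\rho_l\le1-6\tau(1-\tau)$, the coupling with $q=\tau$ gives $\UF=1-\tau=\UM$.
\end{proof}

\begin{proof}[Proof of part (c)]
Since $v=\tau(\ell-\tau)$, Theorem~\ref{thm2} gives
\[
\UR\le v/\ell^2+(1-\tau/\ell)^2=1-\tau/\ell=v/(v+\tau^2).
\]
For the lower bound, place a mode of $f$ at $0$. The function $P(y)=\sum_jf(y+j\ell)$ is periodic. It is continuous because $f$ has monotone integrable tails. Let $y_0\in[-\ell,0]$ minimize $P$, and define
\[
H(y)=\sum_{j\ge0}f(y-j\ell)\quad(y\le y_0),\qquad H(y)=P(y_0)-\sum_{j\ge1}f(y+j\ell)\quad(y\ge y_0).
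\]
The two expressions agree at $y_0$. By unimodality, $H$ increases from $0$ to $P(y_0)$. The function $H(y)-H(y-\ell)$ equals $f(y)-\{P(y)-P(y_0)\}$ on $[y_0,y_0+\ell]$ and equals $f(y)$ elsewhere, so it is at most $f$. It also equals $\int\mathbb I(z<y\le z+\ell)\,dH(z)$. Thus $f$ contains a mixture, of total weight $\omega$, of uniform densities on intervals of length $\ell$.

On each such interval, move the initial segment of length $\tau$ to the right by $\ell$ and leave the rest in place. This shifts that uniform distribution by $\tau$. On the remaining part of $f$, set $\Delta=\tau$. Then $Y^1\sim F_1$, and
\[
\V(\Delta)=\omega\tau(\ell-\tau)=\omega v\le v,\qquad \P(\Delta=0)=\omega(1-\tau/\ell).
\]
This proves the lower bound. For normal $f$ centered at $0$, Poisson summation gives
\[
\ell P(y)=1+2\sum_{j\ge1}\exp(-2\pi^2j^2\sigma^2/\ell^2)\cos(2\pi jy/\ell),
\]
and the last assertion follows.
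\end{proof}

\begin{proof}[Proof of part (d)]
Rescaling $\ell$ shows that $\UC$ does not depend on $\epsilon$. For $\epsilon<1$ the function $Q_1$ is strictly increasing, so both marginals are continuous. If $g\le0$ everywhere, the comonotone coupling gives $\UF=1=\UC$. Otherwise choose $\ell>0$ with $\int_0^1g_+(\ell-g)_+\,du=v_0$. This is possible because the integral increases continuously from $0$ to $\infty$ with $\ell$. Then
\begin{equation}\label{uc}
\UC\le\frac{v_0}{\ell^2}+\int_0^1(1-g_+/\ell)_+^2\,du=\int_0^1(1-g_+/\ell)_+\,du .
\end{equation}

Let $K$ be a finite union of disjoint compact intervals in the nonempty open set $O=\{0<g<\ell\}$. Since $O\setminus K$ has positive measure, $\int_Kg(\ell-g)\,du<v_0$. Cut the intervals of $K$ into consecutive blocks, giving the block that starts at $u$ the length $b=\epsilon\ell/Q_0'(u)$, and discard remainders of total length $O(\epsilon)$. On each block put $\delta=\epsilon\max g/\min Q_0'$. Uniformly over blocks, $\delta/b=g(u)/\ell+o(1)$, which is less than one for small $\epsilon$.

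Let $W$ be uniform. Obtain $V$ by shifting $W$ to the left by $\delta$ cyclically within its block, with $V=W$ outside the blocks. Then $V$ is uniform. Put $Y^0=Q_0(W)$ and $Y^1=Q_1(V)$. In a block, a unit that does not wrap around has $\Delta\le0$ and $\Delta=o(\epsilon)$. A unit that wraps around has $\Delta=\epsilon\ell+o(\epsilon)$, and these units form the fraction $\delta/b$. Hence $\V(\Delta)$ exceeds its comonotone value by
\[
\epsilon^2\Big\{\int_Kg(\ell-g)\,du+o(1)\Big\},
\]
which is less than $v$ for small $\epsilon$. Therefore
\[
\liminf_{\epsilon\downarrow0}\UF\ge\int_{\{g\le0\}}du+\int_K(1-g/\ell)\,du .
\]
As $K$ exhausts $O$, the right side tends to the last integral in \eqref{uc}. With Theorem~\ref{thm2}, this completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor2}}

\begin{proof}
Let $0<\tau<1/2$ and $\rho_l=1-6\tau^2$. By Theorem~\ref{thm3}(b), $\UF=1/2$ if and only if $\rho_{1/2}=1-6\tau^2$. This holds exactly when $\theta=0$, that is, when $1/(2\tau)$ is an integer. So
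\[
\{\tau\in(0,1/2):\ \UF=1/2\text{ at }\rho_l=1-6\tau^2\}=\{1/4,\,1/6,\,1/8,\dots\}.
\]
This set is infinite and contains no interval. If $\UF$ were finitely expressible, this would contradict Lemma~\ref{lemS2}.
\end{proof}

\end{document}
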